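# Stability in stochastic hypergraph matching: a pathwise bound, ergodic arrivals and optimal delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** When items arrive independently and one at a time, a matching model on a hypergraph is stabilisable exactly when the arrival rates are interior to the cone spanned by the hyperedges. The known proofs use drift arguments, which need independence and do not identify the best achievable queue length.

We introduce the safe policy, a deterministic rule that looks only at the current queue lengths. On every arrival sequence, it keeps the buffer within a constant multiple of an explicit workload, up to an additive constant. From this we obtain a necessary and sufficient stability criterion for all stationary ergodic arrivals of finite mean, together with one policy that is stable whenever any policy is. For independent batches, with no moment assumption, the safe policy is optimal in distribution up to constants that depend only on the hypergraph. For single arrivals, we determine the order of the optimal mean queue on the whole stability region, and its exact asymptotics at the boundary.

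## 1 Introduction

### 1.1 Motivation

In a matching model, items of finitely many classes enter a buffer and leave in groups prescribed by the hyperedges of a hypergraph. Organ exchange along cycles, assembly systems and quantum switches are all of this kind.

Suppose that one item arrives at each step, with independent classes of law $\mu$, and let $A$ be the incidence matrix. Nguyen and Bušić [1], and independently Mathieu [4], proved that the model is stabilisable if and only if $A$ is surjective and $A\lambda=\mu$ has a positive solution. Equivalently,
$$\mu\in\operatorname{int}C,\qquad\text{where } C=A\,\mathbb R_{\ge0}^E. \tag{1}$$
Both papers give a policy that works for all such $\mu$.

Two questions remain. What is the criterion when arrivals are bursty or correlated in time? And can one policy, without knowing the arrival law, keep the queues nearly as short as the best policy designed for that law?

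### 1.2 Difficulties

For a single-server queue, such questions are answered by Loynes' formula [13], which expresses the backlog as the largest excess of input over a past interval. Each inequality defining $C$ gives rise to such a queue. However, one matching affects several of these queues at once, and the dynamics are not monotone.

We show that all these queues can be respected simultaneously. It suffices to refuse any matching that would create or worsen a violation of one of the inequalities. A geometric argument shows that when every matching is refused, the buffer is at most proportional to the largest violation.

### 1.3 Contributions and organisation

Let $n$ be the number of classes and $r$ the largest size of a hyperedge. The constant $\kappa$ below is explicit and depends only on the hypergraph.

- In Section 3, we define the safe policy and prove that its buffer $Z$ satisfies, on every arrival sequence,
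$$|Z(t)|\le \kappa\max_{s\le t}\operatorname{dist}\big(\text{arrivals in }(s,t],\,C\big)+nr$$
(Theorem 3.1). A variant empties the buffer in finite expected time under (1), which is the notion of stability in [1].

- In Section 4, we characterise stabilisability for all stationary ergodic arrivals of finite mean (Theorem 4.1). The criterion includes boundary cases where (1) fails. One deterministic policy is stable whenever some policy, even a clairvoyant one, is.

- In Section 5, we show that for i.i.d. batches of any law, the safe policy holds more than $2\kappa x+nr$ items at most twice as often as any non-anticipative policy holds more than $x$ items (Theorem 5.1). This gives the order of the optimal mean queue, uniformly on the stability region.

- In Section 6, we find the exact asymptotics of the optimal mean queue at every boundary point with positive rates (Theorems 6.1 and 6.2). On facets the answer is explicit, up to a bounded error.

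- In Section 7, we show that the best constant in the pathwise bound is $\Theta(n)$ for graphs and $2^{\Theta(n)}$ for $r=3$. We also prove that the greedy policy is maximally stable on complete uniform hypergraphs.

Section 2 fixes notation, and Section 8 lists what is left open.

### 1.4 Literature review

#### 1.4.1 Stability criteria

The criterion for graphs is due to Mairesse and Moyal [5], and its linear-algebraic form to Comte et al. [6]. Rahme and Moyal [7] began the study of hypergraphs. Condition (1) was proved with online assignment policies in [1], and with the virtual queues of Nazari and Stolyar [8] in [4].

Nguyen and Bušić then treated i.i.d. batches of finite variance, real weights and continuous time [2], and reneging [3]. For graphs, Moyal, Bušić and Mairesse [9] studied stationary ergodic input through Loynes-type constructions for sub-additive policies. We know of no earlier criterion for hypergraphs with general stationary input.

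#### 1.4.2 Queue lengths

Mathieu [4] bounds the mean queue of his policy and asks for sharper guarantees on the whole stability region. Sections 5 and 6 answer this question. Gurvich and Ward [10] control holding costs over a finite horizon through an imbalance process, under a structural assumption on the hypergraph.

Closest to Section 6 is the work of Bušić and Meyn [11]. For bipartite graphs with one nearly tight constraint, they show that a one-dimensional workload relaxation gives the optimal cost up to a bounded error. The use of such a relaxation, its effective cost and the logarithmic threshold come from their paper. We extend the conclusion to all hypergraphs and any number of nearly tight constraints, with a different proof.

#### 1.4.3 Pathwise methods

Sharifnassab, Tsitsiklis and Golestani [12] proved deterministic fluctuation bounds for MaxWeight scheduling, which compare the queues with a fluid trajectory. Our Lemma 3.3 is an error bound in the spirit of Hoffman [15]. Lemma 4.1 is a known fact about cocycles [16], and we include a short proof.

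## 2 Preliminaries

### 2.1 Matching models

Let $V$ be a set of $n$ classes, $E$ a finite non-empty set of hyperedges, and $A\in\mathbb N^{V\times E}$ a matrix with non-zero columns $A_e$. The setting of [1] is the case of entries in $\{0,1\}$. We write $|x|$ for the $\ell^1$ norm and put $r=\max_e|A_e|$.

A batch $a_t\in\mathbb N^V$ arrives at each time $t\ge1$, and $N(s,t)=a_{s+1}+\dots+a_t$. Stationary sequences are extended to $t\in\mathbb Z$. Arrivals are *classical* if the $a_t$ are i.i.d. unit vectors whose mean $\mu$ has positive coordinates.

A *policy* is a possibly random sequence $m_t\in\mathbb N^E$ such that
$$Z(0)=0,\qquad Z(t)=Z(t-1)+a_t-Am_t\in\mathbb N^V .$$
It may depend on future arrivals. It is *non-anticipative* if $(m_s)_{s\le t}$ is conditionally independent of $(a_s)_{s>t}$ given $a_1,\dots,a_t$.

Following [4], a policy is *stable* if
$$\lim_{K\to\infty}\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb P(|Z(t)|>K)=0 .$$
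This holds whenever the family $(Z(t))_{t\ge0}$ is tight. The *mean queue* of a policy is $\liminf_T\frac1T\sum_{t\le T}\mathbb E|Z(t)|$, and $J$ is its infimum over non-anticipative policies. All our upper bounds also hold with $\limsup$.

### 2.2 Workloads

Let $d(x)$ be the $\ell^1$ distance from $x\in\mathbb R^V$ to $C$. Let $F$ consist of the coordinate vectors and the non-zero vertices of the polytope
$$P=\{f\in[-1,1]^V: f\cdot A_e\ge0\text{ for all }e\}.$$
The set $F$ is finite, and its elements are rational with supremum norm $1$. Linear programming duality gives
$$d(x)=\max_{f\in P}(-f\cdot x)=\max_{f\in F}\,(f\cdot x)^- .$$
In particular, $C=\{x:f\cdot x\ge0\text{ for all }f\in F\}$. We call $(f\cdot x)^-$ the *$f$-deficit* of $x$. Put
$$\gamma=\min\{f\cdot A_e: f\in F,\ e\in E,\ f\cdot A_e>0\},\qquad \kappa=1+nr/\gamma .$$

The *workloads* are
$$W_f(t)=\max_{0\le s\le t}\big(-f\cdot N(s,t)\big),\qquad W(t)=\max_{f\in F}W_f(t)=\max_{0\le s\le t}d(N(s,t)).$$
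They depend only on the arrivals, and they satisfy $W_f(t)=(W_f(t-1)-f\cdot a_t)^+$.

We will use Kingman's bound [14]: a random walk with steps $\zeta$ of negative mean has expected supremum at most $\operatorname{Var}\zeta/(2|\mathbb E\zeta|)$.

## 3 The safe policy and the pathwise bound

### 3.1 Safe matchings

No matching can increase $f\cdot Z$, so only arrivals can repair a deficit. This suggests never creating one.

**Definition 3.1.** A hyperedge $e$ is *safe* at $x\in\mathbb R^V$ if $f\cdot(x-A_e)\ge0$ for every $f\in F$ with $f\cdot A_e>0$. After each arrival, the *safe policy* repeatedly makes the first safe matching, in a fixed order on $E$, until none is safe.

Since $F$ contains the coordinate vectors, the items needed by a safe matching are present. The policy is deterministic, stationary and size-based, and it uses no information on the arrival law.

### 3.2 A lower bound for every policy

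**Lemma 3.1.** *Under any policy, $d(N(s,t))\le|Z(s)|+|Z(t)|$ for all $s\le t$.*

*Proof.* The vector $N(s,t)+Z(s)-Z(t)=A(m_{s+1}+\dots+m_t)$ lies in $C$. ∎

### 3.3 The upper bound

**Lemma 3.2.** *If only safe matchings are made, then $(f\cdot Z(t))^-\le W_f(t)$ for all $f\in F$ and all $t$.*

*Proof.* A safe matching $e$ does not change the $f$-deficit. Indeed, either $f\cdot A_e=0$, or the deficit is zero both before and after. Hence $D_f(t)=(f\cdot Z(t))^-$ satisfies
$$D_f(t)\le\big(D_f(t-1)-f\cdot a_t\big)^+ . \tag{2}$$
The claim follows by induction. ∎

**Lemma 3.3.** *Let $x\in\mathbb R^V$ and $\rho\ge0$. Suppose that for each $e$ there is $f\in F$ with $f\cdot A_e>0$ and $f\cdot(x-A_e)\le\rho$. Then $|x|\le\kappa\,(d(x)+\rho)+nr$.*

*Proof.* Choose $\lambda\ge0$ with $|x-A\lambda|=d(x)$. By Carathéodory's theorem, we may assume that $\lambda$ has at most $n$ non-zero entries. Fix $e$ and take the corresponding $f$. Since $f$ is non-negative on every column,
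$$\lambda_e\,f\cdot A_e\le f\cdot A\lambda\le f\cdot x+d(x)\le f\cdot A_e+\rho+d(x).$$
Thus $\lambda_e\le1+(d(x)+\rho)/\gamma$. Now use $|x|\le d(x)+r\sum_e\lambda_e$. ∎

These lemmas give our first main result.

**Theorem 3.1.** *On every arrival sequence, the safe policy satisfies*
$$|Z(t)|\le\kappa W(t)+nr\qquad\text{for all }t. \tag{3}$$
*Consequently, if $Z'$ is the buffer of any policy on the same sequence, then*
$$\max_{t\le T}|Z(t)|\le2\kappa\max_{t\le T}|Z'(t)|+nr\qquad\text{for all }T. \tag{4}$$

*Proof.* No hyperedge is safe at $Z(t)$, so Lemma 3.3 applies with $\rho=0$. Lemma 3.2 gives $d(Z(t))\le W(t)$, which proves (3). Lemma 3.1 then gives (4). ∎

**Remark 3.1.** The same proof lets us track a moving target. Let $y(t)\in\mathbb R^V_{\ge0}$ with $y(0)=0$. At time $t$, make matchings that are safe at $Z-y(t)$ until none is left. They are feasible because $y(t)\ge0$. The process $Z-y$ has input $a_t-y(t)+y(t-1)$, so
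$$|Z(t)-y(t)|\le\kappa\max_{0\le s\le t}d\big(N(s,t)-y(t)+y(s)\big)+nr. \tag{5}$$

**Remark 3.2.** No online assignment policy in the sense of [1] satisfies a bound of the form (3). Take the hyperedges $\{v,a\},\{v,b\},\{a\},\{b\}$ and send $2B$ items of class $v$. At least $B$ of them are assigned to one hyperedge, say $\{v,b\}$. Now send $2B$ items of class $a$. The workload is then zero, but at least $B$ items remain.

### 3.4 Clearing the buffer

Stability in [1] asks that the buffer be emptied. A fixed reserve of items achieves this.

**Proposition 3.1.** *If $A$ is surjective, there is a deterministic, stationary, size-based policy, depending only on $A$, that satisfies (3) with a larger additive constant. For classical arrivals satisfying (1), it empties the buffer in finite expected time from every initial state.*

*Proof.* Put $u=\sum_eA_e$. By surjectivity, $f\cdot u\ge\gamma$ for all $f\in F$.

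The set $A\mathbb Z^E\cap A[0,1)^E$ is finite. Choose $m\in\mathbb N$ such that each of its points is $Az$ for an integer vector $z$ with entries at least $-m$. Suppose that $x\in A\mathbb Z^E$ and $x-mu=A\lambda$ with $\lambda\ge0$. Splitting $\lambda$ into integer and fractional parts shows that $x\in A\mathbb N^E$.

Let $y=(m+|u|/\gamma)u$. After each arrival, the policy clears the buffer if it lies in $A\mathbb N^E$. Otherwise it makes matchings that are safe at $Z-y$ until none is left. The deficits $D_f=(f\cdot(Z-y))^-$ obey (2) between clearings, and they are at most $|y|$ when $Z=0$. From the empty buffer, Lemma 3.3 therefore gives
$$|Z(t)|\le\kappa W(t)+(\kappa+1)|y|+nr .$$

Assume (1), so that $f\cdot\mu>0$ for all $f\in F$. Until the next clearing, (2) bounds the drift of $\sum_fD_f^2$ by $\#F-2\sum_f(f\cdot\mu)D_f$. By Lemma 3.3, this is at most $-1$ for all but finitely many states that can occur after a decision. By Foster's criterion, it remains to show that the empty state is accessible from every state $x$.

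Send items of total $ju-x$ for a large $j$, and then $k$ copies of $u$, one copy after another. This sequence has positive probability. Suppose that no clearing occurs before its last arrival. Iterating (2) shows that, for large $k$, every $D_f$ is at most $|u|$ just after that arrival. Then $f\cdot(Z-mu)\ge0$ for all $f$, and $Z\in A\mathbb Z^E$. Hence the buffer is cleared. ∎

## 4 Stationary arrivals and the general stability criterion

In this section, $(a_t)$ is stationary and ergodic with finite mean $\mu$. For $\mu\in C$, let $\Gamma$ be the smallest face of $C$ containing $\mu$. Hyperedges outside $\Gamma$ cannot be used at a positive rate, so fluctuations transverse to $\Gamma$ cannot be absorbed. This suggests the following condition:
$$\mu\in C,\ \text{ and the distances from }N(0,t)\text{ to }\operatorname{span}\Gamma,\ t\ge0,\text{ form a tight family.} \tag{6}$$

Put $F_0=\{f\in F:f\cdot\mu=0\}$. Then $\operatorname{span}\Gamma$ is the common kernel of $F_0$. So the second part of (6) says that $(f\cdot N(0,t))_t$ is tight for every $f\in F_0$.

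Condition (1) implies (6). For classical arrivals the two are equivalent, since a non-degenerate random walk is not tight.

### 4.1 Necessary condition for stability

Let $\theta$ be the shift on the space $\Omega$ of arrival sequences. Fix $f\in F$, rescale it to have integer entries, and put $S_t=f\cdot N(0,t)$.

**Lemma 4.1.** *If $\limsup_k\frac1k\sum_{j<k}\mathbb P(|S_j|\le c)>0$ for some $c$, then $S_t=g\circ\theta^t-g$ almost surely, for some measurable $g:\Omega\to\mathbb Z$.*

*Proof.* The map $(\omega,x)\mapsto(\theta\omega,x+S_1(\omega))$ preserves the product of $\mathbb P$ and counting measure on $\Omega\times\mathbb Z$. By von Neumann's ergodic theorem, the ergodic averages of the indicator of $\{|x|\le c\}$ converge in $L^2$ to an invariant function $\varphi\ge0$. The hypothesis gives $\mathbb E\,\varphi(\cdot,0)>0$.

By ergodicity, $\varphi(\omega,\cdot)$ is almost surely a non-zero element of $\ell^2(\mathbb Z)$. Let $g(\omega)$ be its largest maximiser. Invariance gives $g(\theta\omega)=g(\omega)+S_1(\omega)$. ∎

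**Lemma 4.2.** *Suppose that, for some policy and some $K$,*
$$\delta=\limsup_T\frac1T\sum_{t\le T}\mathbb P(|Z(t)|\le K)>0 .$$
*Then (6) holds.*

*Proof.* Let $G=\{t:|Z(t)|\le K\}$ and $c=K\|f\|_\infty$. The sequence $L_t=S_t-f\cdot Z(t)$ is integer-valued and non-decreasing, with $L_0=0$. On $G$ we have $|S_t-L_t|\le c$.

If $f\cdot\mu<0$, then $S_t\to-\infty$, so $G$ is almost surely finite. This contradicts $\delta>0$. Hence $\mu\in C$.

Now let $f\cdot\mu=0$. Fix $k$ and cut $\{1,\dots,T\}$ into blocks of length $k$, where we may take $T$ to be a multiple of $k$. Call a block *bad* if $L$ takes two different values on its intersection with $G$. There are at most $c+\max_{t\le T}|S_t|$ bad blocks. By the ergodic theorem and bounded convergence, their expected number is $o(T)$.

In any other block, all $s,t\in G$ satisfy $|S_t-S_s|\le2c$. Counting these pairs, and using stationarity and the Cauchy–Schwarz inequality, we get
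$$\delta^2k^2\le\sum_{s,t=1}^k\mathbb P(|S_t-S_s|\le2c)\le2k\sum_{j<k}\mathbb P(|S_j|\le2c).$$
This holds for every $k$. By Lemma 4.1, $S_t=g\circ\theta^t-g$, which is tight. ∎

### 4.2 Condition (6) is sufficient

On the boundary of $C$, a surplus may have to be kept, because arrivals will later take it back. A simple test detects this situation.

**Definition 4.1.** A form $f\in F$ is *frozen* at time $t$ if $f\cdot N(0,s)=0$ for some $s\in[t/2,t]$. The *cautious policy* acts like the safe policy, but it uses only hyperedges $e$ with $f\cdot A_e=0$ for every frozen $f$.

**Lemma 4.3.** *Under (6), the buffer of the cautious policy is tight. Under (1), so is the buffer of the safe policy.*

*Proof.* Let $f\notin F_0$. Then $W_f(t)$ is stochastically dominated by $\sup_{k\ge0}(-f\cdot N(-k,0))$, which is finite by the ergodic theorem. With (3), this proves the second claim. Moreover $f\cdot N(0,t)\to\infty$, so $f$ is frozen only finitely often.

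Let $f\in F_0$. By (6) and Lemma 4.1, $f\cdot N(0,s)$ vanishes whenever $g\circ\theta^s=g$. Almost surely, $g$ takes a value of positive probability, so these times have a positive density. Thus $f$ is frozen at all large times.

The frozen set therefore equals $F_0$ after a finite random time. From then on, $f\cdot Z(t)-f\cdot N(0,t)$ is constant for each $f\in F_0$. Hence $\rho(t)=\max_{f\in F_0}|f\cdot Z(t)|$ is tight, where $\max\emptyset=0$. Lemma 3.2 bounds the other deficits, so $d(Z(t))$ is tight as well.

After the same random time, every hyperedge is either unsafe at $Z(t)$ or has $f\cdot A_e>0$ for some $f\in F_0$. Lemma 3.3 gives $|Z(t)|\le\kappa\,(d(Z(t))+\rho(t))+nr$, which is tight. ∎

Lemmas 4.2 and 4.3 give the criterion.

**Theorem 4.1.** *For stationary ergodic arrivals of finite mean, Condition (6) is necessary and sufficient for stabilisability. If it holds, the cautious policy has a tight buffer. If it fails, then $\frac1T\sum_{t\le T}\mathbb P(|Z(t)|\le K)\to0$ for every $K$ and every policy, even a clairvoyant one.*

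**Remark 4.1.** Take the hyperedges $\{1,2\}$ and $\{1\}$. Let each batch of $k_i$ items of class $1$ be followed by a batch of $k_i$ items of class $2$. Take the $k_i$ i.i.d., unbounded and integrable, and choose the phase uniformly. Then (6) holds and (1) fails. The safe policy removes surplus items of class $1$, so its backlog grows with the running maximum of the $k_i$. Freezing is therefore needed here.

## 5 Independent arrivals and optimality of the safe policy

In this section, the $a_t$ are i.i.d. with an arbitrary law on $\mathbb N^V$. Each $W(t)$ is stochastically dominated by
$$W_\infty=\sup_{k\ge0}d(N(-k,0)).$$

### 5.1 Optimality in distribution

Lemma 3.1 says that the buffer is large at one end of any interval of unbalanced arrivals. A non-anticipative policy cannot know when such an interval begins.

**Lemma 5.1.** *Let $x\ge0$. For a non-anticipative policy, put $p=\liminf_T\frac1T\sum_{t\le T}\mathbb P(|Z(t)|>x)$. Then $\mathbb P(W_\infty>2x)\le2p$.*

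*Proof.* Let $\tau_t$ be the least $k$ with $d(N(t-k,t))>2x$. The probabilities $q_k=\mathbb P(\tau_t=k)$ do not depend on $t$, and their sum is $q=\mathbb P(W_\infty>2x)$.

The event $\{\tau_t=k\}$ depends only on $a_{t-k+1},\dots,a_t$, so it is independent of $Z(t-k)$. On this event, $|Z(t-k)|\le x$ forces $|Z(t)|>x$, by Lemma 3.1. Therefore
$$\mathbb P(|Z(t)|>x)\ge\sum_{k\le t}q_k\,\mathbb P(|Z(t-k)|\le x).$$
Averaging along a sequence of horizons that attains $p$ gives $p\ge q(1-p)\ge q-p$. ∎

**Theorem 5.1.** *Let the arrivals be i.i.d. Let $Z$ be the buffer of the safe policy and $Z'$ that of any non-anticipative policy. For every $x\ge0$,*
$$\sup_t\ \mathbb P\big(|Z(t)|>2\kappa x+nr\big)\le2\liminf_{T\to\infty}\frac1T\sum_{t\le T}\mathbb P\big(|Z'(t)|>x\big).$$
*In particular, the safe policy is stable whenever some non-anticipative policy is, and*
$$\sup_t\mathbb E|Z(t)|\le4\kappa J+nr .$$

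*Proof.* By (3), the left side is at most $\mathbb P(W_\infty>2x)$, and Lemma 5.1 applies. For the last claim, integrate over $x$ and use Fatou's lemma. ∎

Integrating against $x^{p-1}\,dx$ compares the moments of every order $p>0$ in the same way.

### 5.2 The order of the mean queue

**Proposition 5.1.** *For classical arrivals satisfying (1), put*
$$\chi=\max_{f\in F}\frac{\operatorname{Var}(f\cdot a_1)}{f\cdot\mu}.$$
*The safe policy satisfies $\sup_t\mathbb E|Z(t)|\le\frac12\kappa\,(\#F)\,\chi+nr$. Every policy, even a clairvoyant one, has mean queue at least $\chi/128-1/2$.*

*Proof.* The upper bound follows from (3), the inequality $W\le\sum_fW_f$ and Kingman's bound.

For the lower bound we may assume $\chi\ge16$. Take $f$ attaining $\chi$, and put
$$\varepsilon=f\cdot\mu,\qquad \sigma^2=\chi\varepsilon,\qquad k=\lceil\sigma^2/(64\varepsilon^2)\rceil .$$
Then $k\sigma^2\ge4$. The centred sum $S=k\varepsilon-f\cdot N(0,k)$ has steps bounded by $2$, so
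$$\mathbb ES^4\le4k\sigma^2+3k^2\sigma^4\le4k^2\sigma^4 .$$
Hölder's inequality gives $\mathbb ES^+=\frac12\mathbb E|S|\ge\frac12(\mathbb ES^2)^{3/2}(\mathbb ES^4)^{-1/2}\ge\sigma\sqrt k/4$. By Lemma 3.1,
$$\mathbb E|Z(t)|+\mathbb E|Z(t+k)|\ge\sigma\sqrt k/4-k\varepsilon\ge\chi/64-1 .$$
It remains to average over $t$. ∎

## 6 The optimal constant in heavy traffic

Let $A$ be surjective, and let $\mu^*\in\partial C$ be a probability vector with positive coordinates. We consider classical arrivals whose law $\mu\in\operatorname{int}C$ is close to $\mu^*$. Constants $c$ depend only on $A$ and $\mu^*$.

### 6.1 The relaxed problem

Put $F_0=\{f\in F:f\cdot\mu^*=0\}$, $\pi x=(f\cdot x)_{f\in F_0}$ and $H=\pi\mathbb R^V$. For $w\in H$, let
$$h(w)=\min\{|x|:x\in\mathbb R^V_{\ge0},\ \pi x=w\}.$$
This is finite because $\mu^*$ is positive and $\pi\mu^*=0$. The function $h$ is sublinear, and $|w|\le(\#F_0)\,h(w)$. By parametric linear programming, the lexicographically least minimiser $\bar y(w)$ is continuous and piecewise linear in $w$. Let $L$ be its Lipschitz constant.

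**Definition 6.1.** Let $(\xi_t)_{t\in\mathbb Z}$ be i.i.d. in $H$, with finite variance and a mean whose coordinates are positive. A *relaxed control* is an $H$-valued process $(w_t)$, jointly stationary with $(\xi_t)$, such that for every $t$:

- $(\xi_s)_{s>t}$ is independent of $(\xi_s,w_s)_{s\le t}$;
- the *push* $l_t=w_{t-1}+\xi_t-w_t$ has non-negative coordinates.

We write $R(\xi)$ for the infimum of $\mathbb Eh(w_0)$ over relaxed controls.

Any process $(w_t)_{t\ge0}$ with these two properties, stationary or not, satisfies
$$\liminf_T\frac1T\sum_{t\le T}\mathbb Eh(w_t)\ge R(\xi). \tag{7}$$
To see this, suppose that the left side is finite, and shift $(\xi,w)$ by a uniform time in $\{1,\dots,T\}$. Along horizons attaining the lower limit, the resulting laws are tight. Any weak limit is stationary and keeps both properties, and Fatou's lemma gives (7).

### 6.2 The relaxation is accurate

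We will track the target $\bar y(w_t)$ using (5). For this we must know that the pushes do not come in large bursts.

**Lemma 6.1.** *Let $w$ be a relaxed control for $\xi_t=\pi a_t$ with $\mathbb E|w_0|<\infty$. Let $m=|\pi\mu|$ and $\delta\ge4m$, and put*
$$U_t=\sup_{s\le t}\sum_{s<u\le t}(|l_u|-\delta).$$
*Then $\mathbb EU_0\le c_\delta(1+m\,\mathbb E|w_0|)$, where $c_\delta$ depends only on $\delta$ and $\#F_0$.*

*Proof.* Let $Y_t$ and $\zeta_t$ be the sums of the coordinates of $w_t$ and $\xi_t$. Then $|l_t|=\zeta_t+Y_{t-1}-Y_t$, and its backward averages tend to $\mathbb E\zeta_t=m<\delta$. So $U$ is finite and stationary, and $U_t=(U_{t-1}+|l_t|-\delta)^+$.

Put $X=Y+U$, $X'=2Y+U$ and $I_t=\mathbf 1\{U_t\ge\delta\}$. Then
$$X_1-X_0\le\zeta_1-\delta I_0,\qquad X'_1-X'_0\le2\zeta_1-\delta I_0 .$$
Fix $K>0$. The function $\psi(x)=\int_0^x\min(|u|,K)\,du$ is non-decreasing, and $\psi'$ is $1$-Lipschitz. The stationary process $2\psi(X_t)+\psi(X'_t)$ has integrable increments, so these have mean zero. Since $\zeta_1$ is bounded and independent of the past, Taylor's inequality gives
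$$0\le\mathbb E\big[(2m-\delta I_0)\,Q\big]+c_\delta,\qquad Q=2\psi'(X_0)+\psi'(X_0').$$
As $U=2X-X'$, we have $Q\ge\min(U_0,K)$. When $I_0=0$, we have $Q\le4|Y_0|+3\delta$. Hence
$$\tfrac\delta2\,\mathbb E\big[I_0\min(U_0,K)\big]\le2m\,(4\,\mathbb E|Y_0|+3\delta)+c_\delta .$$
Let $K\to\infty$ and enlarge $c_\delta$. ∎

**Theorem 6.1.** *For $\mu\in\operatorname{int}C$ close to $\mu^*$, the value $R=R(\pi a)$ satisfies*
$$R\le J\le R+c\,(1+|\pi\mu|\,R).$$

*Proof.* The lower bound is (7) applied to $w_t=\pi Z(t)$. In particular, $R$ is finite.

For the upper bound, choose $\delta>0$ with $(L+2)\delta\le g\cdot\mu^*$ for all $g\in F\setminus F_0$. Take a relaxed control of finite cost, and sample it from its conditional law given $(\pi a_t)$. Track the target $y(t)=\bar y(w_t)$ for $t\ge1$, as in Remark 3.1. This policy is non-anticipative, and $|y(t)|=h(w_t)$. It remains to bound the mean of the maximum in (5).

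The term $s=0$ has mean tending to zero. Indeed, for each $f\in F$, the $f$-deficit of $N(0,t)-y(t)$ is at most
$$\big(|y(t)|-\tfrac t2f\cdot\mu\big)^++\big(\tfrac t2f\cdot\mu-f\cdot N(0,t)\big)^+ .$$
The first mean tends to zero because $y(t)$ has a fixed integrable law. The second does so by Hoeffding's inequality.

Let $s\ge1$. Then $\pi(N(s,t)-y(t)+y(s))=\sum_{s<u\le t}l_u\ge0$, so the forms in $F_0$ have no deficit. For $g\notin F_0$,
$$-g\cdot\big(N(s,t)-y(t)+y(s)\big)\le\Big[L|\pi N(s,t)|-g\cdot N(s,t)+L\delta(t-s)\Big]+LU_t .$$
Write the norm as a maximum over signs. The bracket becomes a maximum of finitely many random walks, indexed by $t-s$. Their steps are bounded and, for $\mu$ close to $\mu^*$, have mean at most $-\delta$. By Kingman's bound, their expected suprema are at most $c$.

Together with Lemma 6.1, this gives
$$\limsup_t\mathbb E|Z(t)|\le\mathbb Eh(w_0)+c\,\big(1+|\pi\mu|\,\mathbb Eh(w_0)\big).$$
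Now take the infimum over relaxed controls. ∎

### 6.3 The limit

Let $\eta\in\mathbb R^V$ have zero sum, with $f\cdot\eta>0$ for all $f\in F_0$. Let $B$ be the Brownian motion in $H$ with drift $\pi\eta$ and with the covariance of $\pi a_1$ under $\mu^*$. Then $R(B_\Delta)$ is the optimal cost of controlling $B$ with review period $\Delta$.

**Theorem 6.2.** *For $\mu=\mu^*+\varepsilon\eta$ and $\varepsilon\downarrow0$, we have $J=R(\pi a)+O(1)$. Moreover, the following limits exist, are finite, and are equal:*
$$\lim_{\varepsilon\downarrow0}\varepsilon J=\lim_{\Delta\downarrow0}R(B_\Delta).$$

*Proof.* Proposition 5.1 gives $J=O(1/\varepsilon)$, so the first claim follows from Theorem 6.1. For the second, we use that $R$ is positively homogeneous, together with three further properties.

(a) If $(\xi_t,\xi_t')$ are i.i.d. pairs, then $R(\xi+\xi')\le R(\xi)+R(\xi')$. To prove this, sample a control for each sequence from its conditional law given that sequence, with independent randomness. Their sum is a control for $\xi+\xi'$, and $h$ is sublinear.

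(b) We have $R(\xi)\le c\sum_{f\in F_0}\operatorname{Var}(\xi^f)/\mathbb E\xi^f$, where $\xi^f$ are the coordinates of a step. Indeed, a point $w\in H$ violates the constraints of the non-empty polytope $\{l\in H:0\le l\le w^+\}$ by $|w^-|$. By Hoffman's bound [15], the distance to this polytope is at most a constant times the violation. So it contains a push $l$ with $|w-l|\le c|w^-|$, and this push leaves the negative part unchanged. If we push in this way at each step, the negative parts obey (2). Kingman's bound and (7) give the claim.

(c) With $\Sigma_j=\xi_1+\dots+\xi_j$, we have
$$R(\Sigma_k)\le R(\xi)\le R(\Sigma_k)+\max_{j\le k}\mathbb Eh(\Sigma_j).$$
For the first inequality, observe a control every $k$ steps. For the second, push only every $k$ steps, with a uniformly random phase.

Fix $\Delta\le1$ and put $\xi^\varepsilon=\varepsilon\pi N(0,\lfloor\Delta/\varepsilon^2\rfloor)$. This converges to $B_\Delta$ in law and in second moments, so there is a coupling in which it converges in $L^2$. For $0<\rho<1$, properties (a) and (b) give
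$$\limsup_\varepsilon R(\xi^\varepsilon)\le(1-\rho)R(B_\Delta)+\limsup_\varepsilon R\big(\xi^\varepsilon-(1-\rho)B_\Delta\big)\le R(B_\Delta)+O(\rho).$$
Exchanging the roles of $\xi^\varepsilon$ and $B_\Delta$, and letting $\rho\to0$, gives $R(\xi^\varepsilon)\to R(B_\Delta)$. By (c), every limit point of $\varepsilon R(\pi a)$ is within $O(\sqrt\Delta)$ of $R(B_\Delta)$. Let $\Delta\to0$. ∎

### 6.4 Facets

Suppose that $\mu^*$ lies in the relative interior of a facet of $C$. Then $F_0=\{f\}$, where $f$ is the inner normal. Since $f\cdot\mu^*=0$, both $\alpha=\max_vf_v$ and $\beta=\max_v(-f_v)$ are positive.

**Theorem 6.3.** *Put $\varepsilon=f\cdot\mu$ and $\sigma^2=\operatorname{Var}(f\cdot a_1)$. As $\mu\to\mu^*$ within $\operatorname{int}C$,*
$$J=\frac{\sigma^2}{2\alpha\varepsilon}\,\ln\Big(1+\frac\alpha\beta\Big)+O(1).$$

*Proof.* By Theorem 6.1, it suffices to prove this formula for $R$. Here $h(w)=w^+/\alpha+w^-/\beta$.

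Let $M_t=\sup_{s\le t}(-f\cdot N(s,t))$, where $s$ ranges over $\mathbb Z$. Let $\vartheta>0$ solve $\mathbb Ee^{-\vartheta f\cdot a_1}=1$. A Taylor expansion gives $1/\vartheta=\sigma^2/(2\varepsilon)+O(1)$. The steps are bounded by $1$, so optional stopping of the exponential martingale gives
$$e^{-\vartheta(z+1)}\le\mathbb P(M_0>z)\le e^{-\vartheta z}\qquad(z\ge0).$$
Hence $M_0$ can be coupled within distance $1$ of an exponential variable of rate $\vartheta$.

Put $b=\vartheta^{-1}\ln(1+\alpha/\beta)$. The process $w_t=b-M_t$ is a relaxed control, and integration gives $\mathbb Eh(w_0)=b/\alpha+O(1)$.

Conversely, take any relaxed control, and put $Y=-w_0$ and $p=\mathbb P(Y\ge0)$. For all $k$ we have $Y\ge-w_{-k}-f\cdot N(-k,0)$. Decompose according to the least $k$ with $-f\cdot N(-k,0)>z$, as in Lemma 5.1. This gives
$$\mathbb P(Y>u+z)\ge e^{-\vartheta(z+1)}\,\mathbb P(Y\ge u)\qquad(u\in\mathbb R,\ z\ge0).$$
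In particular $p>0$. Taking $u=0$ and then $u=-z$, and integrating over $z$, we obtain
$$\mathbb EY^+\ge\frac p\vartheta-1,\qquad \mathbb EY^-\ge\int_0^\infty\big(1-pe^{\vartheta(z+1)}\big)^+dz\ge\frac{\ln(1/p)-1+p}{\vartheta}-1 .$$
The resulting lower bound on $\mathbb Eh(w_0)=\mathbb EY^-/\alpha+\mathbb EY^+/\beta$ is smallest at $p=\beta/(\alpha+\beta)$. There it equals $b/\alpha-1/\alpha-1/\beta$. ∎

## 7 Graphs versus hypergraphs

### 7.1 The size of the constant

**Proposition 7.1.** *For graphs, $\kappa\le2n+1$. On $n/3$ disjoint triangles, no deterministic non-anticipative policy satisfies (4) with a factor below $n/6$ in place of $2\kappa$, whatever the additive constant.*

*Proof.* Suppose that $f\in P$ has a coordinate of absolute value $c\in(0,1)$. Multiply all coordinates of this absolute value by $1+\epsilon$, or all by $1-\epsilon$. For small $\epsilon$, both points lie in $P$, so $f$ is not a vertex. Hence $F\subset\{0,\pm1\}^V$ and $\gamma\ge1$.

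For the lower bound, fix $B$, declare all triangles live, and proceed in rounds. In a round, the live triangles receive the batch $(0,B,B)$ one after another. If each of them then holds at least $B$ items, we stop. Otherwise, we send $(2B,0,0)$ to one that holds fewer, and declare it dead.

A dead triangle receives nothing more, so it keeps at least $B$ items for ever. The final buffer therefore has at least $nB/3$ items. A clairvoyant policy matches every batch $(0,B,B)$ at once, except the one sent to the triangle that dies in the current round. It clears that batch against $(2B,0,0)$, so its buffer never exceeds $2B$. Let $B\to\infty$. ∎

For graphs we thus have $\alpha=\beta=1$, and Theorem 6.3 reads $J=\sigma^2\ln2/(2\varepsilon)+O(1)$.

For hypergraphs the constant can be exponential. The doubling construction below is in the spirit of the pagodas of [4].

**Proposition 7.2.** *In general, $\kappa\le1+nr^{n+1}$. For each $k\ge1$, there is an unweighted hypergraph with $n=3k+2$ and $r=3$ on which any guarantee of the form $|Z(t)|\le KW(t)+K'$ requires $K\ge2^k$.*

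*Proof.* By Cramer's rule and Hadamard's inequality, the coordinates of a vertex of $P$ have a common denominator at most $r^n$. So $\gamma\ge r^{-n}$.

For the lower bound, take the classes $x$, $u_0,\dots,u_k$, and $v_j,v_j'$ for $0\le j<k$. The hyperedges are
$$\{x\},\quad\{x,u_0\},\quad\{u_j,v_j\},\quad\{u_j,v'_j\},\quad\{v_j,v_j',u_{j+1}\}\qquad(0\le j<k).$$
Let $B$ be a multiple of $2^k$. The batch $a_1$ has $B/2^j$ items of each class $u_j$, and $B/2^{j+1}$ items of each of the classes $v_j$ and $v_j'$. The batch $a_2$ has $B$ items of class $x$.

The pairs can match all of $a_1$ except class $u_k$, so $W(1)\le B/2^k$. Both $a_2$ and $a_1+a_2$ lie in $C$, so $W(2)=0$.

Let $\varphi$ equal $0$ on $x$ and $u_0$, $2^j$ on $v_j$ and $v_j'$, and $-2^j$ on $u_j$ for $j\ge1$. It has value $1$ on $\{u_0,v_0\}$ and $\{u_0,v_0'\}$. It vanishes on the other hyperedges and on $a_1+a_2$.

Suppose that $i$ items of class $u_0$ are matched at time $1$. Then $\varphi\cdot Z(2)\le-i$, so $i\le2^k|Z(2)|\le2^kK'$. Hence
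$$B-2^kK'\le|Z(1)|\le KB/2^k+K'.$$
Let $B\to\infty$. ∎

### 7.2 Complete uniform hypergraphs

Consider the complete $k$-uniform hypergraph on $n>k\ge2$ classes. The greedy policy makes a matching as soon as $k$ classes are present. Mathieu [4] shows that the model is stabilisable exactly when $\max_v\mu_v<1/k$. He records the same statement for the greedy policy, a conjecture of Rahme, as open. It follows from the argument of Lemma 3.2.

**Proposition 7.3.** *For classical arrivals with $\max_v\mu_v<1/k$, the greedy policy is positive recurrent.*

*Proof.* Let $f^v\cdot x=\sum_ux_u-kx_v$, so that $f^v\cdot\mu>0$. If $v\in e$, then $f^v\cdot A_e=0$. If $v\notin e$, then class $v$ is absent when $e$ is matched, so the $f^v$-deficit is zero before and after. Thus $D_v=(kZ_v-|Z|)^+$ obeys (2).

At most $k-1$ classes are present after each decision. So $|Z|\le(k-1)\max_vZ_v$, which gives $\max_vZ_v\le\max_vD_v$. Hence $\sum_vD_v^2$ has drift at most $-1$ outside a finite set. The empty state is accessible, by repeatedly completing the classes present to a hyperedge. Foster's criterion concludes the proof. ∎

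## 8 Conclusion

The safe policy reduces a matching model, path by path and up to constants, to finitely many single-server queues. This gives the stability criterion for stationary ergodic arrivals, optimality in distribution for independent arrivals, and the exact heavy-traffic asymptotics of the mean queue.

Several points remain open. We have not treated the real or negative weights of [2], or the reneging of [3]. Theorem 5.1 compares with non-anticipative policies only. The policies attaining the exact constants of Section 6 depend on $\mu$, and we have no closed form for these constants on faces of codimension at least two. Finally, $F$ can be exponentially large, and we do not know whether (3) can be achieved in polynomial time per arrival.
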